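\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}

\begin{document}
\title{Induced Subgraphs and Quasi-Randomness: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shapira and Yuster proved that if the ordered induced copies of a single graph $H$ are distributed in a graph $G$ as they are in $G(n,p)$, then $G$ is quasi-random, with density either $p$ or the conjugate value $\overline{p}$. Their proof uses the Regularity Lemma, and a later proof of Janson uses graph limits.

We give a short proof that needs neither. One double counting argument shows that the adjacency matrices of $G$ and of its complement both behave like matrices of rank one, and two quadratic identities then show that the edges of $G$ are evenly distributed. The proof is self-contained, and it gives a polynomial dependence between the error terms.
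\end{abstract}

\section{Introduction}\label{SecIntro}

\subsection{Background and basic definitions}

The theory of quasi-random graphs, which began with Thomason \cite{Th} and with Chung, Graham and Wilson \cite{CGW}, asks which deterministic conditions force a graph to resemble $G(n,p)$. The resemblance is measured by the distribution of edges. Write $e(U)$ for the number of edges inside a vertex set $U$, and $x=y\pm z$ for $|x-y|\le z$. An $n$-vertex graph $G$ is {\em $(p,\zeta)$-quasi-random} if
$$
e(U)=\tfrac12 p|U|^2\pm\zeta n^2\qquad\mbox{for all } U\subseteq V(G),
$$
and it is {\em $p$-quasi-random} if this holds with $\zeta=o(1)$. Throughout the paper we fix $0<p<1$ and a graph $H$ with vertex set $[h]=\{1,\ldots,h\}$, where $h\ge2$. (A one-vertex graph gives no information about $G$.)

\subsection{Quasi-randomness and copies of a single graph}

By \cite{CGW}, the total numbers of edges and of $4$-cycles decide whether a graph is $p$-quasi-random. This fails if the $4$-cycle is replaced by a triangle. Simonovits and S\'os found that every graph with an edge will do, provided its copies are counted in all subsets.

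\begin{theo}[Simonovits and S\'os \cite{SS1}]\label{theoSS}
Suppose $e(H)>0$. If every $U\subseteq V(G)$ contains $p^{e(H)}|U|^h+o(n^h)$ labeled, not necessarily induced, copies of $H$, then $G$ is $p$-quasi-random.
\end{theo}

The original proof relies on the Regularity Lemma. Conlon, Fox and Sudakov \cite{CFS} gave a proof without it, with polynomial bounds in general and linear bounds for cliques, and Yue \cite{Y} recently obtained linear bounds for all $H$. Reiher and Schacht \cite{RS} and He \cite{He} gave regularity-free proofs for the variant in which each vertex of $H$ is confined to its own set. All these results concern copies that need not be induced, and we use none of them as a black box.

\subsection{The main result}

Induced copies bring two new difficulties. The first is that their density in $G(n,x)$,
$$
\delta_H(x)=x^{e(H)}(1-x)^{\binom h2-e(H)},
$$
need not determine $x$. As $(\log\delta_H)''<0$ on $(0,1)$, the equation $\delta_H(x)=\delta_H(p)$ has at most one solution in $(0,1)$ besides $p$. We denote it by $\overline{p}$, and put $\overline{p}=p$ if there is none. The second difficulty is that the induced analogue of Theorem \ref{theoSS} is false for the $3$-vertex path, even if both densities are allowed \cite{SS2}. Shapira and Yuster \cite{SY} therefore prescribed the set in which each vertex of $H$ lies.

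\begin{definition}[${\cal P}^*_H(\delta)$]
For pairwise disjoint sets $U_1,\ldots,U_h\subseteq V(G)$ and a permutation $\sigma$ of $[h]$, let $H^*_\sigma[U_1,\ldots,U_h]$ count the tuples $(v_1,\ldots,v_h)$ with $v_i\in U_{\sigma(i)}$ in which $v_iv_j\in E(G)$ exactly when $ij\in E(H)$. An $n$-vertex graph $G$ satisfies ${\cal P}^*_H(\delta)$ if
$$
H^*_\sigma[U_1,\ldots,U_h]=\delta_H(p)m^h\pm\delta n^h
$$
for every $\sigma$, every $m$, and all pairwise disjoint sets $U_1,\ldots,U_h$ of size $m$.
\end{definition}

The main theorem of \cite{SY} states that a graph satisfying ${\cal P}^*_H(o(1))$ is $p$-quasi-random or $\overline{p}$-quasi-random. We prove it in the following quantitative form.

\begin{theo}[Main result]\label{theomain}
There is a constant $C=C(H,p)$ such that for all $0<\delta\le1$, every $n$-vertex graph satisfying ${\cal P}^*_H(\delta)$ is $(p,\zeta)$-quasi-random or $(\overline{p},\zeta)$-quasi-random, where
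$$
\zeta=C\left(\delta^{1/(h+1)}+1/n\right)^{1/4}.
$$
\end{theo}

The proof in \cite{SY} combines the Regularity Lemma with Gottlieb's theorem on inclusion matrices, R\"odl's packing theorem, Ramsey's theorem and a case analysis of two-colored complete graphs. Janson \cite{J} gave a second proof. He passes to a limit graphon, derives a pointwise equation by Lebesgue differentiation, and then solves the resulting algebraic problem. The proof below uses only finite sums and the triangle inequality, together with some elementary algebra. We know of no earlier proof that avoids both regularity and graph limits, or that gives a polynomial bound.

\subsection{Overview of the paper}

We count pairs of induced copies of $H$ that agree outside one vertex. This count is symmetric in the two images $v,w$ of that vertex, while the hypothesis estimates it in terms of $v$ alone. So the estimate hardly depends on $v$. This device is due to Conlon, Fox and Sudakov \cite[Section 2]{CFS} for cliques, and He \cite[Section 4]{He} extended it to non-induced copies of any graph. They use it to show that a power of the degree is nearly constant, and so that $G$ is nearly regular.

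For induced copies the corresponding function of the degree has the form $x^k(1-x)^{h-1-k}$, which is in general not monotone. Our contribution is a way around this. We restrict one further vertex of $H$ to a set $U$, compare with the unrestricted count, and cancel the common factors. What remains says that the adjacency matrix behaves like a matrix of rank one. (An exact factorization of this kind, for graphons and non-induced copies, appears in \cite[Section 4.2]{J}.) An edge of $H$ gives this conclusion for $G$, a non-edge gives it for the complement of $G$, and the two together force quasi-randomness.

Section \ref{SecMain} states the rank one property as Lemma \ref{key} and deduces Theorem \ref{theomain} from it. Section \ref{SecKey} proves Lemma \ref{key}.

\section{Proof of Main Result}\label{SecMain}

Let $G$ be a graph on a set $V$ of $n$ vertices, and put $c=\delta_H(p)\in(0,1)$. The symbol $\E$ denotes an average in which each variable ranges independently over $V$. Constants in $O(\cdot)$ depend only on $H$ and $p$.

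\subsection{The Key Lemma}

Let $A$ be the adjacency matrix of $G$, and let $\overline{A}(x,y)=1-A(x,y)$ for all $x,y\in V$. For distinct $i,j\in[h]$ put $A_{ij}=A$ if $ij\in E(H)$, and $A_{ij}=\overline{A}$ otherwise. Define
$$
F(x_1,\ldots,x_h)=\prod_{i<j}A_{ij}(x_i,x_j).
$$
On tuples of distinct vertices, $F$ is the indicator of the labeled induced copies of $H$. It is convenient to have a version of ${\cal P}^*_H$ with no restriction on the sets. We say that $G$ satisfies ${\cal R}^*_H(\epsilon)$ if
\begin{equation}\label{box}
\Big|\sum_{x\in U_1\times\cdots\times U_h}\big(F(x)-c\big)\Big|\le\epsilon n^h
\qquad\mbox{for all } U_1,\ldots,U_h\subseteq V.
\end{equation}
For $M\in\{A,\overline{A}\}$ and $S,T\subseteq V$, write
$$
t_M(S,T)=\frac1{n^2}\sum_{x\in S,\,y\in T}M(x,y).
$$
In particular, $t_A(U,U)=2e(U)/n^2$.

\begin{lemma}[The Key Lemma]\label{key}
Suppose $G$ satisfies ${\cal R}^*_H(\epsilon)$ with $\epsilon\le c/2$, and let $M$ be one of the matrices $A_{ij}$. Then the following hold for every $U\subseteq V$.
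\begin{enumerate}
\item $t_M(V,V)\,t_M(U,U)=t_M(U,V)^2+O(\epsilon)$.
\item If $H$ is complete or edgeless, then $t_M(U,U)=t_M(V,V)(|U|/n)^2+O(\epsilon)$.
\end{enumerate}
\end{lemma}

\subsection{Two routine lemmas}

The first lemma removes the restriction to disjoint sets of equal size; see \cite{J,He} for similar reductions. The second is the usual counting lemma, as in \cite[Section 2]{CFS}. Both are proved in Subsection \ref{SecAdd}.

\begin{lemma}\label{blocks}
For $0<\delta\le1$, property ${\cal P}^*_H(\delta)$ implies ${\cal R}^*_H(\epsilon)$ with $\epsilon=O(\delta^{1/(h+1)}+1/n)$.
\end{lemma}

\begin{lemma}\label{count}
If $0\le\rho\le1$ and $t_A(U,U)=\rho(|U|/n)^2\pm\gamma$ for all $U\subseteq V$, then $\E F=\delta_H(\rho)\pm h^2\gamma$.
\end{lemma}

\subsection{Proof of Theorem \ref{theomain}}

Let $\epsilon$ be given by Lemma \ref{blocks}. We may assume that $\epsilon\le c/2$, since otherwise the theorem is trivial for large $C$. Put $\rho=t_A(V,V)$. Fix $U\subseteq V$ and put
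$$
u=|U|/n,\qquad s=t_A(U,V),\qquad a=t_A(U,U).
$$
When $A$ is replaced by $\overline{A}$, the numbers $\rho,s,a$ become $1-\rho$, $u-s$, $u^2-a$. We claim that
\begin{equation}\label{goal}
a=\rho u^2+O(\sqrt\epsilon).
\end{equation}
If $H$ is complete or edgeless, this follows from the second part of Lemma \ref{key}. Otherwise the first part applies to both $A$ and $\overline{A}$, and shows that
$$
\alpha=s^2-\rho a\qquad\mbox{and}\qquad\beta=(u-s)^2-(1-\rho)(u^2-a)
$$
are both $O(\epsilon)$. Expanding, one checks the identities
\begin{align*}
(s-\rho u)^2&=(1-\rho)\alpha+\rho\beta,\\
a-\rho u^2&=2u(s-\rho u)-\alpha+\beta.
\end{align*}
The first gives $s-\rho u=O(\sqrt\epsilon)$, and the second then gives (\ref{goal}).

It remains to locate $\rho$. Since (\ref{goal}) holds for every $U$, Lemma \ref{count} gives $\E F=\delta_H(\rho)+O(\sqrt\epsilon)$. Also $\E F=c\pm\epsilon$ by (\ref{box}). The only zeros of the polynomial $\delta_H(x)-c$ in $[0,1]$ are $p$ and $\overline{p}$, and they have multiplicity at most two because $(\log\delta_H)''<0$. Hence
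$$
\min\big(|\rho-p|,|\rho-\overline{p}|\big)^2=O\big(|\delta_H(\rho)-c|\big)=O(\sqrt\epsilon).
$$
So $\rho=q+O(\epsilon^{1/4})$ for some $q\in\{p,\overline{p}\}$, which does not depend on $U$. By (\ref{goal}), every $U\subseteq V$ satisfies $e(U)=\frac12q|U|^2+O(\epsilon^{1/4})n^2$. \qed

\subsection{Proofs of additional lemmas}\label{SecAdd}

\paragraph{Proof of Lemma \ref{blocks}:}
Let $m=\lceil\delta^{1/(h+1)}n\rceil$. The Venn diagram of $U_1,\ldots,U_h$ divides $V$ into at most $2^h$ cells. Split each cell into blocks of size $m$ and fewer than $m$ leftover vertices. At most $(h2^h+h^2)mn^{h-1}$ tuples contain a leftover vertex or have two coordinates in the same block, and each contributes at most $1$ in absolute value to the sum in (\ref{box}). The other tuples of $U_1\times\cdots\times U_h$ are partitioned into at most $(n/m)^h$ products of $h$ distinct blocks. By ${\cal P}^*_H(\delta)$, each such product contributes at most $\delta n^h$ in absolute value. Thus (\ref{box}) holds with
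$$
\epsilon=(h2^h+h^2)m/n+\delta(n/m)^h=O(\delta^{1/(h+1)}+1/n).
$$
\qed

\paragraph{Proof of Lemma \ref{count}:}
Put $D(S,T)=t_A(S,T)-\rho|S||T|/n^2$ and $D(S)=D(S,S)$. Then
$$
2D(S,T)=D(S\cup T)+D(S\cap T)-D(S\setminus T)-D(T\setminus S),
$$
so $|D(S,T)|\le2\gamma$ for all $S,T$. Replace the factors of $F$ by constants one at a time, $A$ by $\rho$ and $\overline{A}$ by $1-\rho$. When replacing $A_{ij}(x_i,x_j)$, fix all the variables except $x_i$ and $x_j$. The product of the other factors then has the form $\theta\,1_S(x_i)1_T(x_j)$ with $0\le\theta\le1$, so the average changes by at most $|D(S,T)|\le2\gamma$. After $\binom h2$ steps, $F$ has become $\delta_H(\rho)$. \qed

\section{Proof of the Key Lemma}\label{SecKey}

We begin with the double counting argument, which is the induced version of the one in \cite{CFS,He}.

\begin{lemma}\label{double}
Suppose $G$ satisfies ${\cal R}^*_H(\epsilon)$, and fix $U_2,\ldots,U_h\subseteq V$. Put
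$$
N_i(v)=\{y\in U_i: A_{1i}(v,y)=1\},\qquad
\Lambda(v)=\prod_{i=2}^h\frac{|N_i(v)|}{n},\qquad
\lambda=\E_v\Lambda(v).
$$
Then $\E_v|\Lambda(v)-\lambda|\le4\epsilon/c$.
\end{lemma}

\paragraph{Proof:}
For $v,w\in V$ define
$$
K(v,w)=\frac1{n^{h-1}}\sum_{z\in U_2\times\cdots\times U_h}F(v,z)F(w,z).
$$
If $F(w,z)=1$, then $F(v,z)=1$ exactly when $z_i\in N_i(v)$ for all $i\ge2$. Therefore
$$
K(v,w)-c\Lambda(v)=\frac1{n^{h-1}}\sum_{z\in N_2(v)\times\cdots\times N_h(v)}\big(F(w,z)-c\big).
$$
Fix $v$, and let $W$ be the set of those $w$ for which this quantity is positive. Applying (\ref{box}) to the sets $W,N_2(v),\ldots,N_h(v)$, and again with $V\setminus W$ in place of $W$, we get
$$
\E_w|K(v,w)-c\Lambda(v)|\le2\epsilon.
$$
As $K(v,w)=K(w,v)$, the triangle inequality gives $c\,\E_{v,w}|\Lambda(v)-\Lambda(w)|\le4\epsilon$. Finally, $\E_v|\Lambda(v)-\lambda|\le\E_{v,w}|\Lambda(v)-\Lambda(w)|$. \qed

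\paragraph{Proof of Lemma \ref{key}:}
Relabeling the vertices of $H$ only permutes the sets in (\ref{box}), so we may assume that $M=A_{12}$. Write
$$
\mu=t_M(V,V),\qquad s=t_M(U,V),\qquad a=t_M(U,U),\qquad d(v,S)=\frac1n\sum_{y\in S}M(v,y).
$$
Let $\Lambda_S$ and $\lambda_S$ be the function and the average in Lemma \ref{double} for the choice $U_2=S$ and $U_3=\cdots=U_h=V$. Dropping the factors of $F$ that do not involve $x_1$ shows that
$$
\lambda_V\ge\E F\ge c-\epsilon\ge c/2.
$$
Now $\Lambda_S(v)$ is $d(v,S)$ times a factor that does not depend on $S$. Hence
$$
\Lambda_V(v)\,d(v,U)=\Lambda_U(v)\,d(v,V)\qquad\mbox{for all } v\in V.
$$
Since $0\le d(v,S)\le1$, Lemma \ref{double} lets us replace $\Lambda_V$ and $\Lambda_U$ by their averages:
$$
\E_v\big|\lambda_V\,d(v,U)-\lambda_U\,d(v,V)\big|=O(\epsilon).
$$
Sum the expression inside the absolute value over $v\in U$, and then over $v\in V$, dividing by $n$ each time. As $M$ is symmetric, this gives
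$$
\lambda_Va-\lambda_Us=O(\epsilon)\qquad\mbox{and}\qquad\lambda_Vs-\lambda_U\mu=O(\epsilon).
$$
Subtracting $s$ times the second estimate from $\mu$ times the first, we get $\lambda_V(\mu a-s^2)=O(\epsilon)$. Since $\lambda_V\ge c/2$, the first part follows.

If $H$ is complete or edgeless, then $\Lambda_V(v)=d(v,V)^{h-1}$, and so $\mu\ge\lambda_V\ge c/2$. Put $\tau=\lambda_V^{1/(h-1)}\ge c/2$. For $x\ge0$ we have $|x^{h-1}-\tau^{h-1}|\ge\tau^{h-2}|x-\tau|$, so Lemma \ref{double} gives $\E_v|d(v,V)-\tau|=O(\epsilon)$. With $u=|U|/n$, it follows that $\mu=\tau+O(\epsilon)$ and $s=\tau u+O(\epsilon)=\mu u+O(\epsilon)$. The first part now reads $\mu a=\mu^2u^2+O(\epsilon)$, and dividing by $\mu$ proves the second part. \qed

\bigskip

We close by noting that the square root in (\ref{goal}) cannot be avoided, in contrast with the linear bound of \cite{He} for non-induced copies. The example is a random version of a weighted graph from \cite[Section 3]{SY}. Take $H=C_4$ and $p\ne2/3$, so that $p\ne\overline{p}$ and $p^2(1-p)=\overline{p}^{\,2}(1-\overline{p})$. Fix a small $\eta>0$ and a set $X$ of $\eta n$ vertices. Independently, make each pair that meets $X$ an edge with probability $\overline{p}$, and each other pair an edge with probability $p$. A tuple of four distinct vertices, at most one of which lies in $X$, has $F=1$ with probability exactly $c$. By Azuma's inequality and a union bound over the sets, with high probability (\ref{box}) holds with $\epsilon=O(\eta^2)$. However, $V\setminus X$ has density $p+o(1)$, while $\rho=p+(2\eta-\eta^2)(\overline{p}-p)+o(1)$. So for $U=V\setminus X$ the error in (\ref{goal}) has order $\eta$.

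\end{document}
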